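# On the Treewidth Exponent of Stable Marriage

Claude

*Autonomous unpublished manuscript*

## Abstract

Sex-Equal Stable Marriage (SESM), Balanced Stable Marriage (BSM), and the maximum and minimum size versions of Stable Marriage with Ties (max-SMT, min-SMT) are NP-hard. Gupta, Saurabh and Zehavi proved that all four are W[1]-hard parameterized by the treewidth $\mathrm{tw}$ of the primal graph, and that time $n^{O(\mathrm{tw})}$ is optimal under the Exponential Time Hypothesis. That hypothesis has now been announced to be false. We strengthen their theorem without it.

We prove that max-SMT and min-SMT are XALP-complete, and that SESM and BSM are W[SAT]-hard. We solve max-SMT and min-SMT on treewidth $k\ge3$ in time $\tilde O(n^{k-1})$. For every $k\ge4$, a smaller exponent would refute the $(k-1)$-Orthogonal Vectors conjecture in moderate dimension. Time $n^{(1-\epsilon)\mathrm{tw}+O(1)}$ is attainable for these two problems if and only if the $2^{\mathrm{tw}}$ barrier for 3-SAT can be broken. Finally, for an absolute constant $c$, time $O(n^{k-c})$ for any of the four problems would beat exhaustive search for satisfiability of general Boolean formulas.

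## 1 Introduction

A two-sided market with preferences always has a stable matching, and one can be found quickly [8]. There may be many, however, and choosing a good one is often hard. SESM and BSM ask for a stable matching that treats the two sides fairly. When preferences have ties, stable matchings differ in size, and max-SMT and min-SMT ask for a largest and a smallest one.

Gupta, Saurabh and Zehavi [11] parameterized these problems by the treewidth of the graph of acceptable pairs, called the primal graph. Their main theorem says that all four are W[1]-hard and, under the Exponential Time Hypothesis (ETH), not solvable in time $f(\mathrm{tw})n^{o(\mathrm{tw})}$. This determines neither the complexity class nor the constant in the exponent. Moreover, two manuscripts of October 2026 announce that ETH is false [6, 18]; see [17] for a discussion. If they are correct, the running time bounds that [11] derives from ETH and its strong version SETH are vacuous.

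In this paper we revisit both the class and the exponent. Our theorems are algorithms, completeness results and explicit reductions, so their validity does not depend on the status of any hypothesis.

### 1.1 Related Work

**Treewidth and stable matchings.** Adil et al. [2] gave an XP algorithm for maximum stable matchings with ties. The dynamic programs in [11] are stated with running time $n^{O(\mathrm{tw})}$. They record the partners of the agents in a bag together with a polynomially bounded score, so they in fact run in time $n^{\mathrm{tw}+O(1)}$. Bredereck et al. [5] extended the W[1]-hardness of max-SMT to treedepth and to deletion distance to disjoint paths. We know of no hardness result above W[1] for these parameterizations, and of no bound on the constant in the exponent. For the treewidth of the rotation digraph, [11] solves SESM and BSM in time $2^{\mathrm{tw}}n^{O(1)}$ and proves the base optimal under SETH.

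**Classes and barriers.** Bodlaender et al. [4] introduced the class XALP, for which several natural problems parameterized by treewidth are complete. Iwata and Yoshida [13] showed that beating time $2^{\mathrm{tw}}$ for 3-SAT is equivalent to improving several other algorithms on tree decompositions; see also [16]. Closest in form to our Theorem 3 is a result of Lampis [14], who proved such an equivalence for the exponent of List Coloring parameterized by pathwidth. Satisfiability of formulas and branching programs was used as a source of lower bounds by Abboud et al. [1], and for structural parameters by Lampis [15].

### 1.2 Our Contribution

Throughout, $n$ is the number of agents. Except in Theorem 5, treewidth refers to the primal graph.

**Theorem 1.** *Parameterized by treewidth, max-SMT and min-SMT are XALP-complete, and SESM and BSM are W[SAT]-hard. In particular, all four problems are W[t]-hard for every $t$.*

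Next, we determine the exponent for the two problems with ties. In $q$-Orthogonal Vectors ($q$-OV), we are given $q$ lists of $N$ vectors from $\{0,1\}^d$. We must pick one vector from each list so that their coordinatewise product is zero. The moderate-dimension conjecture (see [10]) says that time $N^{q-\epsilon}d^{O(1)}$ is impossible for every $\epsilon>0$.

**Theorem 2.**

*(a) For every $k\ge3$, max-SMT and min-SMT are solvable in time $k^{O(k)}n^{k-1}\log^{O(1)}n$ on instances of treewidth at most $k$.*

*(b) Let $k\ge4$ and $0<\epsilon<1$. If either problem is solvable in time $O(n^{k-1-\epsilon})$ on these instances, then $(k-1)$-OV is solvable in time $N^{k-1-\epsilon}(d\log N)^{O(1)}$.*

Saving one more unit in the exponent is equivalent to a general speed-up of dynamic programming.

**Theorem 3.** *For each of max-SMT and min-SMT, the following are equivalent.*

*(i) For some $\epsilon>0$, a 3-CNF formula $\varphi$, given with a tree decomposition of width $w$ of its variable graph, can be decided in time $(2-\epsilon)^w|\varphi|^{O(1)}$.*

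*(ii) For some $k\ge4$ and $\epsilon>0$, the problem is solvable in time $O(n^{k-2-\epsilon})$ on treewidth at most $k$.*

*(iii) For some $\epsilon>0$, the problem is solvable in time $2^{O(\mathrm{tw})}n^{(1-\epsilon)\mathrm{tw}+O(1)}$.*

*Moreover, (i) implies the running time in (iii) for SESM and BSM.*

Say that *Formula-SAT has a fast algorithm* if, for some $\epsilon>0$, satisfiability of an arbitrary Boolean formula $\Phi$ with $\nu$ variables is decidable in time $(2-\epsilon)^\nu|\Phi|^{O(1)}$. Unless this happens, the exponent of all four problems is $\mathrm{tw}\pm O(1)$.

**Theorem 4.** *There is an absolute constant $c$ with the following property. If, for some $k>c$, one of the four problems is solvable in time $O(n^{k-c})$ on treewidth at most $k$, then Formula-SAT has a fast algorithm.*

The same construction puts the second lower bound of [11] on this weaker assumption.

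**Theorem 5.** *If, for some $\epsilon>0$, SESM or BSM is solvable in time $(2-\epsilon)^{\mathrm{tw}}n^{O(1)}$, where $\mathrm{tw}$ is the treewidth of the rotation digraph, then Formula-SAT has a fast algorithm.*

We are not aware of a refutation of the moderate-dimension conjecture, of a proof of (i), or of a fast algorithm for Formula-SAT. For SESM and BSM we do not determine the exact class or the additive constant in the exponent.

## 2 Preliminaries

### 2.1 Stable Marriage

An instance consists of a bipartite *primal graph* $G$ on men and women, in which every agent $u$ ranks its neighbors. We write $\mathrm{pos}_u(w)$ for the rank of $w$, with 1 being best. Ties are allowed in SMT and forbidden in SM. An edge *blocks* a matching if each endpoint is single or strictly prefers the other endpoint to its partner. A matching is *stable* if no edge blocks it.

For an SM instance, $\mathrm{sat}_M(\mu)$ and $\mathrm{sat}_W(\mu)$ are the sums of the ranks that the matched men and the matched women give to their partners. Over all stable matchings, SESM minimizes $|\mathrm{sat}_M-\mathrm{sat}_W|$ and BSM minimizes $\max\{\mathrm{sat}_M,\mathrm{sat}_W\}$.

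**Proposition 1** ([8, 9]). *Every SM instance has a stable matching, and all its stable matchings match the same agents.*

**Proposition 2** ([12]). *Ordered by the preferences of the men, the stable matchings of an SM instance form a lattice isomorphic to the lattice of closed subsets of its rotation poset.*

The *rotation digraph* is the transitive reduction of this poset. The next lemma lets us treat max-SMT alone.

**Lemma 1.** *max-SMT and min-SMT reduce to each other by doubling the number of agents and without changing the treewidth, provided that it is positive.*

*Proof.* Give every agent $u$ a new private neighbor, which $u$ ranks strictly last. In a stable matching of the new instance every old agent is matched. For the old edges, being matched to the private neighbor has the same effect as being single. Hence the stable matchings of the two instances are in bijection, and size $t$ corresponds to size $n-t$. ∎

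### 2.2 Complexity

Instances come with a tree decomposition, and our reductions output one. XALP consists of the problems solvable by a nondeterministic machine in time $f(k)n^{O(1)}$ with $f(k)\log n$ work space and an auxiliary stack. Hardness for it is under parameterized logspace reductions. W[SAT] is the class whose complete problem asks whether a Boolean formula has a satisfying assignment with exactly $q$ true variables, parameterized by $q$ [7]. Hardness for either class implies W[t]-hardness for all $t$.

**Proposition 3** ([4]). *Binary CSP parameterized by the treewidth of its constraint graph is XALP-complete.*

A *program* of length $T$ is a sequence of instructions. Instruction $t$ reads one Boolean variable and, if its value is $a$, applies a permutation $\pi_{t,a}$ of $\{1,\dots,5\}$. The program accepts if the composition maps a given start state to a given final state.

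**Proposition 4** ([3, 20]). *From a formula $\Phi$ one can compute in polynomial time a program of length $|\Phi|^{O(1)}$ that accepts exactly the satisfying assignments of $\Phi$.*

## 3 Overview

**Hardness with ties.** The rank of an agent's partner can store a number, but a distant gadget can only test that this number is large enough. The reductions in [11] obtain equality from two agents with mirrored lists, which doubles the width. We instead add one checksum register to $q$ data registers. Their sum can never exceed a fixed constant, and every test demands that it reach this constant. This forces all readings to be exact.

**Hardness without ties.** Stability now expresses only implications, and the objective supplies one linear equation. As in [11], we set the coefficients with dummy couples and choose them so that the equation has few solutions. Two points are new. We select a number digit by digit, which keeps the instance almost linear in the range of the number. We also enforce an entire computation by fixing only three counts.

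**Algorithm.** Deleting an agent changes the optimum of max-SMT by at most one. Hence a table needs only $O(k)$ different sizes, and for each size it is a monotone set of rank vectors. Among the $k+1$ coordinates of a bag, two can then be found by binary search. Small-to-large merging, as in heavy path decompositions [19], removes the factor for the number of bags.

## 4 Primal Graph: Hardness

### 4.1 max-SMT and min-SMT

#### 4.1.1 Networks

A *network* consists of variables, which take nonnegative integer values, and gates. A gate has some *inputs*, one or two *outputs*, and a list of *rows*. Each row gives a value to every variable of the gate. Every variable is an output of exactly one gate, and the gates are ordered so that each input is an output of an earlier gate.

An assignment is *feasible* if every gate has a row that equals the assignment on the outputs and is at most the assignment on the inputs. The *graph* of the network joins two variables when they share a gate.

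**Lemma 2.** *Consider a network whose graph has treewidth $w$ and whose gates have at most $r\ge3$ variables each. One can construct an SMT instance of treewidth at most $\max\{w,r+1\}$ that has a perfect stable matching if and only if the network has a feasible assignment. The number of agents is linear in the number of rows and variables.*

*Proof.* Declare all variables to be women. If a gate has one output, add a new man as a second output, with value 0 in all rows. If it has outputs $u,u'$, replace $u'$ by a new man $z$ and add a *copying gate*. This gate has input $z$, outputs $u'$ and a new man $z'$, and a row $(\alpha,\alpha,0)$ for each value $\alpha$ of $z$ in the rows of the original gate. Feasibility is unaffected, since raising $u'$ to $z$ cannot violate a gate that has $u'$ as an input. Now every gate has one output of each sex, and all its inputs have the same sex.

Every variable becomes an agent. For each row $\rho$ we add two adjacent *mates*: a man $m_\rho$, adjacent to the women variables of the gate, and a woman $w_\rho$, adjacent to its men variables. The mate adjacent to the inputs is the *reader*; if there are no inputs, the reader is $m_\rho$. Preferences are as follows.

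- The reader ranks its mate first, then the inputs, and the adjacent output last.
- The other mate is indifferent between its two neighbors.
- A variable ranks its neighbors by the values that their rows give it. Larger is better, and equal values are tied.

We claim that in a perfect matching, each gate has one *selected* row whose mates are matched to the two outputs, while all its other mates are matched to each other. We argue from the last gate to the first. By induction, the outputs of the current gate are not matched into later gates, so they are matched into this gate. The mates of the gate include equally many men and women, so they are matched to equally many variables of each sex. The inputs have a single sex, and so none of them is used. Finally, if $m_\rho$ takes an output, then $w_\rho$ must take the other. Conversely, every selection of one row per gate gives a perfect matching.

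Give each variable the value from the selected row that outputs it. Every mate other than a selected reader has a first choice. So the only possible blocking edges join a selected reader to an input. Such an edge blocks exactly when the entry of the row exceeds the value of the input. This proves the equivalence.

For the treewidth, let $V$ be the variable set of an original gate and $z$ its man output. Attach the bag $V\cup\{z\}$ to a bag containing $V$. For each row, attach to it $V\cup\{z,m_\rho\}$ followed by $\{z,m_\rho,w_\rho\}$. For a copying gate, attach $\{z,u',z'\}$ to $V\cup\{z\}$. Then, for each of its rows, attach $\{z,u',z',w_\rho\}$ followed by $\{u',w_\rho,m_\rho\}$. The new bags have size at most $r+2$. ∎

For constant $r$, the construction can be carried out in near-linear time, and also in logarithmic space.

#### 4.1.2 Reduction

A *register tree* with parameters $q$ and $N\ge2$ is a rooted tree. A solution assigns to every node a vector in $\{0,\dots,N-1\}^q$, subject to two kinds of conditions.

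- **Moves.** Every non-root node has an index $i$, an integer $\theta\ge1$, and a set of *allowed* pairs $(y,y')$ with $y'-y\in\{-\theta,0,\theta\}$. Its vector agrees with that of its parent outside coordinate $i$. The old and new values of coordinate $i$ must form an allowed pair.
- **Tests.** Every node carries at least one test $(A_1,\dots,A_q)$. Its vector $x$ must satisfy $x_i\in A_i$ for some $i$.

**Lemma 3.** *Fix $q\ge2$. A register tree with $t$ tests can be transformed in time $\tilde O(tN)$ into an SMT instance with $O(tN\log N)$ agents that has a perfect stable matching if and only if the tree has a solution. The treewidth is at most $q+2$. If the tree has one node, it is at most $\max\{q+1,4\}$.*

We build a network with at most three variables per gate and apply Lemma 2. Put $c=qN$, $Z=(q+1)c+q$ and $\Lambda=\lceil\log_2(Z+1)\rceil$. We include only rows whose entries lie in $[0,Z]$. A constant is the output of a gate with one row and no inputs.

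**Transfer.** Starting from variables $a_0,b_0$, we add two gates for each $\ell=1,\dots,\Lambda$. Below, $s\in\{0,1\}$.

- The first has input $a_{\ell-1}$, outputs $a_\ell,s_\ell$, and rows $(a+2^{\ell-1}s,\ a,\ s)$.
- The second has inputs $b_{\ell-1},s_\ell$, output $b_\ell$, and rows $(b,\ s,\ b+2^{\ell-1}s)$.

Feasibility implies $a_\Lambda+b_\Lambda\le a_0+b_0$. Conversely, if $a_0+b_0\le Z$ and $0\le\tau\le a_0$, the binary digits of $\tau$ yield $(a_\Lambda,b_\Lambda)=(a_0-\tau,b_0+\tau)$.

An *adder* is a transfer with terminals $a_0,b_0,b_\Lambda$. A *splitter* is a transfer in which $b_0$ is the constant 0, with terminals $a_0,a_\Lambda,b_\Lambda$.

**Registers.** Every node has variables $x_0,\dots,x_q$, where $x_0$ is the checksum. At the root, let $r_0$ be the constant $c$. For $i=0,\dots,q-1$, split $r_i$ into $x_i$ and $r_{i+1}$, where $r_q=x_q$.

A non-root node shares all registers with its parent except $x_i$ and $x_0$. These are replaced by $x_i'$ and $x_0'$ through two gates. Below, $s\in\{0,1,2\}$.

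- The first has input $x_i$ and outputs $x_i'$ and a new variable. For each allowed pair $(y,y')$ it has the row $(y,y',s)$ with $y'+\theta s=y+\theta$.
- The second has $x_0$ and the new variable as inputs, output $x_0'$, and rows $(y,\ s,\ y+\theta(s-1))$.

**Tests.** Let $A_0=\emptyset$. For each $i=0,\dots,q$, a gate with input $x_i$ and output $y_i$ has the rows
$$\bigl(y,\ (q+1)y+[y\in A_i]\bigr),$$
where $y\le c$ if $i=0$, and $y<N$ otherwise. Put $p_0=y_0$, and let $p_i$ be the output of an adder applied to $p_{i-1}$ and $y_i$. A last gate, with one row and a dummy output, demands $p_q\ge(q+1)c+1$.

There are $O(t\log N)$ gates, with $O(N)$ rows each.

#### 4.1.3 Treewidth

A transfer has a path decomposition with the bags $\{a_{\ell-1},b_{\ell-1},s_\ell,a_\ell\}$ and $\{b_{\ell-1},s_\ell,a_\ell,b_\ell\}$. For an adder, add $b_\Lambda$ to all of them. For a splitter, add $a_0$. The bags then have size at most 5, and one end bag contains the three terminals. It therefore suffices to place each triple of terminals in a common bag.

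Every node gets the bag of its $q+1$ registers. At the root we attach the path of bags $\{x_0,\dots,x_i,r_i,r_{i+1}\}$ for $i=q-1,\dots,0$. For each test we attach the path of bags $\{y_0,\dots,y_i,x_i,\dots,x_q\}$ for $i=0,\dots,q$. We continue it with $\{p_{i-1},p_i,y_i,\dots,y_q\}$ for $i=1,\dots,q$, and with a bag for the last gate. All these bags have size at most $q+2$.

For a move, we add $x_i'$ and the new variable to the bag of the parent, drop $x_i$, add $x_0'$, and drop $x_0$ and the new variable. This uses bags of size $q+3$. The bounds in Lemma 3 follow.

#### 4.1.4 Correctness

**Forward direction.** Given a solution, put $x_0=c-\sum_{i\ge1}x_i$ at every node. The splitters and the move gates can produce these values. In each test, exact additions give $p_q\ge(q+1)c+1$.

**Reverse direction.** In a feasible assignment, the registers of the root sum to at most $c$. Each move satisfies $x_i'+x_0'\le x_i+x_0$. So the registers of every node sum to at most $c$.

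Consider a test, and let $\hat x_i\le x_i$ be the input entries of the rows used by its first $q+1$ gates. Then
$$(q+1)c+1\le (q+1)\sum_i\hat x_i+\sum_i[\hat x_i\in A_i].$$
The last sum is at most $q$, so $\sum_i\hat x_i=c$. Consequently $\hat x_i=x_i$ for all $i$, the data registers are smaller than $N$, and the test is passed.

Every node has a test, so every move preserves the sum. Hence the row used by the first gate of a move has input entry exactly $x_i$, and $(x_i,x_i')$ is allowed. This proves Lemma 3. ∎

#### 4.1.5 Summary

By Lemma 1, the following arguments also cover min-SMT.

**XALP-hardness.** Take a Binary CSP instance with domains in $[0,D]$. For each variable $u$, create a gate with no inputs, outputs $u,\bar u$, and rows $(a,D-a)$ for the values $a$ of $u$. For each constraint on $u,v$, create a gate with inputs $u,\bar u,v,\bar v$ and a dummy output. Its rows are $(a,D-a,b,D-b,0)$ for the permitted pairs $(a,b)$. Such a row is at most the assignment on the inputs only if it equals it there. Treewidth $w$ becomes at most $2w+O(1)$, so Proposition 3 and Lemma 2 give XALP-hardness.

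**Theorem 2(b).** Take one node and $q=k-1$. Register $i$ names a vector of list $i$. For each of the $d$ coordinates, add a test in which $A_i$ consists of the vectors of list $i$ that are zero in this coordinate. Lemma 3 gives treewidth at most $k$ and $O(dN\log N)$ agents.

**Theorem 3, (ii) implies (i).** Assume without loss of generality that $\epsilon<1$, and let $q=k-2$. Make the decomposition of $\varphi$ nice, so that each bag has at most one variable absent from its parent. Going down from the root, give each variable one of $w+1$ slots, so that variables in a common bag have different slots. Distribute the slots among $q$ registers of $b=\lceil(w+1)/q\rceil$ bits each.

When a variable appears for the first time, the move may keep or flip the bit in its slot. All other moves change nothing. Test each clause at a node whose bag contains its variables, and add a trivial test to every node. This register tree has a solution exactly when $\varphi$ is satisfiable. As $N=2^b$, the assumed algorithm runs in time $2^{(1-\epsilon/q)w}|\varphi|^{O(1)}$.

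**Theorem 4 for max-SMT and min-SMT.** Take $c\ge3$, so that the hypothesis implies (ii), and hence (i). Introducing one variable for each gate of a formula with $\nu$ variables gives an equisatisfiable 3-CNF of treewidth at most $\nu+2$. So (i) gives a fast algorithm for Formula-SAT.

### 4.2 Sex-Equal and Balanced Stable Marriage

#### 4.2.1 Chain Systems

A *chain* $C$ is a variable $x_C$ with range $\{0,\dots,t_C\}$. Each step from $j-1$ to $j$ has a positive integer weight. The weight of an assignment is the total weight of the steps that it takes. A chain with one step is an *item*, and it is *chosen* if its value is 1.

A *chain system* has a target $\tau\ge0$ and implications of the form $x_C\ge i\Rightarrow x_{C'}\ge j$, where $i,j\ge1$. We require that the implications form a simple acyclic digraph on the chains. The *port graph* has two adjacent vertices $m_C,w_C$ for each chain, and an edge $m_Cw_{C'}$ for each implication.

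The next lemma is a weighted, width-preserving form of the realization of posets by Irving and Leather [12]. Its padding is done with the happy pairs and the garbage collector of [11].

**Lemma 4.** *Suppose that a chain system has total weight $\Sigma$, and that each step occurs in at most $\lambda-4$ implications. In near-linear time in the output size, one can construct an integer $\eta$ and an SM instance with $O(\lambda(\Sigma+\tau))$ agents such that the following hold.*

1. *The stable matchings form a lattice isomorphic to that of the assignments satisfying all implications.*
2. *An assignment of weight $\omega$ has $\mathrm{sat}_M=\eta+\lambda(\omega-\tau)$ and $\mathrm{sat}_W=\eta-\lambda(\omega-\tau)$.*
3. *The treewidth is at most the maximum of 5 and the treewidth of the port graph.*

*Proof.* For a chain $C$, create a man $m_C$ and a woman $w_C$. For each $j=0,\dots,t_C$, create a *cell* with men $a_j,a_j'$ and women $b_j,b_j'$. The lists are
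$$
\begin{aligned}
m_C&: b_0\succ b_1\succ\dots\succ b_{t_C}, & w_C&: a_{t_C}\succ\dots\succ a_1\succ a_0,\\
a_j&: b_j'\succ w_C\succ b_j, & b_j&: a_j\succ m_C\succ a_j',\\
a_j'&: b_j\succ b_j', & b_j'&: a_j'\succ a_j.
\end{aligned}
$$
The value $x$ is represented by the following pairs:

- $m_Cb_x$, $a_xw_C$ and $a_x'b_x'$;
- $a_jb_j$ and $a_j'b_j'$ for $j<x$;
- $a_jb_j'$ and $a_j'b_j$ for $j>x$.

No edge inside the gadget blocks this matching. Indeed, the women of the cells below $x$ and the men of the cells above $x$ have their first choices. The two ports prefer only such agents to their partners, and no edge of cell $x$ blocks.

Conversely, consider a perfect stable matching of the gadget. If $w_C$ takes $a_x$, counting in cell $x$ forces $m_Cb_x$ and $a_x'b_x'$. Every other cell has two internal perfect matchings. The one not listed above is blocked by $m_Cb_j$ if $j<x$, and by $a_jw_C$ if $j>x$.

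For an implication $x_C\ge i\Rightarrow x_{C'}\ge j$, insert $w_{C'}$ between $b_{i-1}$ and $b_i$ in the list of $m_C$. Also insert $m_C$ between the men $a_j$ and $a_{j-1}$ of $C'$ in the list of $w_{C'}$. This edge blocks exactly when the implication is violated.

The all-zero assignment gives a perfect stable matching. So all stable matchings are perfect, by Proposition 1. Each gadget has equally many men and women. Hence a matched implication edge would lead to a directed cycle of implications, and none is matched. Finally, raising a value makes no man better off and makes $m_C$ worse off. This proves the first statement.

To *pad* the list of an agent $u$, add two new agents who rank each other first. Let one of them rank $u$ second, and insert that one anywhere in the list of $u$. The new agents marry in every stable matching, so the first statement remains true.

Taking step $j$ moves $m_C$ from $b_{j-1}$ to $b_j$, and moves three other men down by one rank. It moves $w_C$ from $a_{j-1}$ to $a_j$, and moves three other women up by one rank. If the step has weight $\gamma$, pad the lists of the ports so that each of them moves by $\lambda\gamma-3$ ranks. Now the step adds $\lambda\gamma$ to $\mathrm{sat}_M$ and subtracts $\lambda\gamma$ from $\mathrm{sat}_W$. Add one more couple, and pad the top of one of its two lists so that the two sums would coincide at weight $\tau$. Call the common value $\eta$.

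For the third statement, each cell fits into a bag with its two ports, and the padding adds only pendant paths. ∎

Thus an assignment of weight $\tau$ exists if and only if the SESM optimum is 0. The same condition is equivalent to the BSM optimum being at most $\eta$.

#### 4.2.2 Reduction

Take a program of length $T\ge1$ whose variables are divided into $q$ blocks. We identify the assignments of a block with the numbers $0,\dots,N-1$, where $N=B^L$ and $B\ge2$ is a power of two. We write such a number $y$ as a string $y_1\dots y_L$ of base-$B$ digits, most significant first.

Let $i(t)$ be the block read by instruction $t$. Put $\chi_{t,a}(y)=1$ if instruction $t$ reads $a$ when this block has value $y$, and $\chi_{t,a}(y)=0$ otherwise.

Define $d=T+1$ and $R=11T$, and let
$$\omega_i=4^q+2^{i-1},\qquad \Omega=\sum_{i=1}^q\omega_i,\qquad C=\Omega+qd,\qquad \Gamma=8C^2,$$
$$P_\ell=(\Gamma^2B)^{L+1-\ell},\qquad Q_\ell=\Gamma P_{\ell+1},\qquad \phi(y)=\sum_{\ell=1}^Ly_\ell Q_\ell .$$
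Note that $BQ_\ell=P_\ell/\Gamma$ and that $\phi(y)-\phi(y-1)\ge\Gamma$. A large integer $Z$ is fixed below.

**Hubs.** Block $i$ has a chain $x_i$ with range $\{0,\dots,N-1\}$. Step $j$ has weight $\phi(j)-\phi(j-1)$.

**Prefixes.** For each block $i$ and each digit string $p$ of length $\ell\in\{1,\dots,L\}$, there is an item of weight
$$\omega_iP_\ell+d(B-1-p_\ell)Q_\ell.$$
It implies $x_i\ge p0\dots0$, unless this number is zero. If $\ell>1$, it also implies the item of its prefix of length $\ell-1$.

**Switches and copies.** For each instruction $t$ and each $a\in\{0,1\}$, there is a *switch* $(t,a)$. It is an item of weight $Z-\chi_{t,a}(N-1)$.

For each block $i$, this switch has a *copy*, consisting of items numbered $1,\dots,N-1$. Item $j$ is implied by $x_i\ge j$ and implies item $j-1$ if $j>1$. The switch implies item $N-1$. Item $j$ has weight $g(j)-g(j-1)$, where $g=\phi+\chi_{t,a}$ if $i=i(t)$, and $g=\phi$ otherwise. The chosen items of a copy form an initial segment, whose length we call the *value* of the copy. This value is at least $x_i$.

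**States and arcs.** There is a *state* item $(t,s)$ of weight $ZR^2$ for $0\le t\le T$ and $1\le s\le5$. In layer 0 we keep only the start state, and in layer $T$ only the final state. Whenever the states $(t-1,s)$ and $(t,\pi_{t,a}(s))$ both exist, there is an *arc* item of weight $ZR$. It implies these two states and the switch $(t,a)$.

**Target.** With $\tau_\ell=\Omega P_\ell+qd(B-1)Q_\ell$, put
$$\tau=Z\bigl(T+TR+(T+1)R^2\bigr)+Tq\,\phi(N-1)-T+\sum_{\ell=1}^L\tau_\ell .$$
Let $Z$ be one more than twice the sum of the absolute values of all terms, in the weights and in $\tau$, that do not involve $Z$. All weights are then positive, and the implications are acyclic.

#### 4.2.3 Treewidth and Size

Delete from the port graph the $q$ vertices $m_{x_i}$. What remains of block $i$ is a forest of prefix items together with the single vertex $w_{x_i}$. The states, arcs and switches form layers of bounded size, and the copies are paths hanging from switches. Replacing each item by its two ports at most doubles the size of the bags. Hence the SM instance has treewidth at most $q+c_0$, for an absolute constant $c_0$.

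We have $B^\ell P_\ell\le BP_1=\Gamma^{2L}B^{L+1}$ and $\phi(N-1)\le P_1$. So $\Sigma+\tau\le(2^qT)^{O(L)}B^{L+1}$. Each step occurs in $O(T+B+q+L)$ implications, and therefore
$$n\le(2^qT)^{O(L)}B^{L+2}.\tag{1}$$

#### 4.2.4 Correctness

We first record a property of the multipliers $\omega_i$.

**Lemma 5.** *If $b_1,\dots,b_q$ are nonnegative integers with $\sum_ib_i\omega_i=\Omega$, then every $b_i$ equals 1.*

*Proof.* We have $\Omega=q4^q+2^q-1$. If $\sum_i b_i>q$, the left side is too large. If $\sum_i b_i<q$, it is at most $(q-1)(4^q+2^{q-1})<q4^q$. So $2^q-1$ is written as a sum of $q$ powers of two. Merging two equal powers would reduce the number of terms, while the binary expansion has $q$ terms. Hence the powers are distinct. ∎

Consider an assignment that satisfies the implications and chooses exactly $T$ switches, $T$ arcs and $T+1$ states. Let $Y_i$ be the multiset consisting of $x_i$ and the values of the block-$i$ copies of the $T$ unchosen switches. It has $d$ members, each at least $x_i$. Define:

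- $E$, the sum of $\chi_{t,a}(y)$ over the unchosen switches $(t,a)$, where $y$ is the value of the copy of block $i(t)$;
- $W_\ell$, the weight of the chosen prefixes of length $\ell$, plus $Q_\ell\sum_i\sum_{y\in Y_i}y_\ell$.

A chosen switch and its copies together weigh $Z+q\phi(N-1)-\chi_{t,a}(0)$. The copies of an unchosen switch, with values $y^1,\dots,y^q$, weigh $\sum_i\phi(y^i)+\chi_{t,a}(y^{i(t)})-\chi_{t,a}(0)$. Since $\sum_{t,a}\chi_{t,a}(0)=T$, the assignment has weight $\tau$ if and only if
$$E+\sum_{\ell=1}^LW_\ell=\sum_{\ell=1}^L\tau_\ell.\tag{2}$$

**Forward direction.** Suppose that the program accepts $(x_1,\dots,x_q)$. Give the hubs these values and choose their prefixes. Choose the switches, arcs and states used by the computation. Give the copies of the chosen switches value $N-1$, and all other copies the value of their hub. Then $E=0$ and $W_\ell=\tau_\ell$ for all $\ell$, so (2) holds.

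**Reverse direction.** Take an assignment of weight $\tau$ that satisfies the implications. Let it choose $n_1$ switches, $n_2$ arcs and $n_3$ states. By the choice of $Z$,
$$(n_1-T)+R(n_2-T)+R^2(n_3-T-1)=0.$$
Each bracket is smaller than $R$ in absolute value, so each is zero. Thus (2) holds.

**Lemma 6.** *For every $\ell$ and every block $i$, exactly one prefix of length $\ell$ is chosen, and it is a prefix of every member of $Y_i$.*

*Proof.* The statement for $\ell$ implies $W_\ell=\tau_\ell$. So, by induction on $\ell$, we may assume that
$$E+\sum_{j\ge\ell}W_j=\sum_{j\ge\ell}\tau_j\le2CP_\ell.\tag{3}$$
Hence at most $2C$ prefixes of length $\ell$ are chosen. By the implications between prefixes, at most $2CB^{j-\ell}$ of length $j>\ell$ are chosen, and each weighs at most $CP_j$.

Let $b_i$ count the chosen prefixes of length $\ell$ in block $i$. The left side of (3) is $P_\ell\sum_ib_i\omega_i$ plus four nonnegative terms:

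- the $Q_\ell$-parts of these prefixes, at most $2C^2P_\ell/\Gamma$;
- the longer prefixes, at most $2C^2P_\ell\sum_{h\ge1}\Gamma^{-2h}\le2C^2P_\ell/\Gamma$;
- the digits of the members of the $Y_i$, at most $2CP_\ell/\Gamma$;
- the term $E\le T\le CP_\ell/\Gamma$.

These sum to less than $P_\ell$. Likewise, $\sum_{j\ge\ell}\tau_j$ is $\Omega P_\ell$ plus a nonnegative term of size at most $3CP_\ell/\Gamma<P_\ell$. Therefore $\sum_ib_i\omega_i=\Omega$, and Lemma 5 gives $b_i=1$ for all $i$.

Let $p^i$ be the chosen prefix of length $\ell$ in block $i$. By induction, its first $\ell-1$ digits agree with those of every $y\in Y_i$. Also $y\ge x_i\ge p^i0\dots0$, so $y_\ell\ge p^i_\ell$. Now
$$Q_\ell\sum_i\sum_{y\in Y_i}(y_\ell-p^i_\ell)=W_\ell-\tau_\ell\le\sum_{j>\ell}\tau_j\le2CP_{\ell+1}<Q_\ell .$$
Every summand on the left is a nonnegative integer, so all of them vanish. ∎

By Lemma 6, all members of $Y_i$ equal $x_i$, and (2) gives $E=0$. So the $T$ unchosen switches are exactly those $(t,a)$ for which instruction $t$ does not read $a$.

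The chosen arcs therefore follow the permutations applied on input $(x_1,\dots,x_q)$, and they lie on five vertex-disjoint paths through the layers. Together with the chosen states they form a forest with $T$ edges and $T+1$ vertices. This forest is a single path from layer 0 to layer $T$. Hence the program accepts.

#### 4.2.5 Summary

**W[SAT]-hardness.** Suppose that we seek a satisfying assignment of a formula $\Psi$ with exactly $q$ true variables. Take $L=1$, and let $B\ge2$ be the least power of two that is at least the number of variables of $\Psi$. Let each of $q$ blocks name a variable. Replace each variable of $\Psi$ by the statement that some block names it, and require the names to be valid and distinct. The resulting formula has polynomial size. By Proposition 4 and (1), we obtain an instance of size $2^{O(q)}|\Psi|^{O(1)}$ and treewidth at most $q+c_0$.

**Theorem 4 for SESM and BSM.** Put $c=\max\{c_0+1,3\}$ and $q=k-c+1\ge2$. For a formula $\Phi$ with $\nu$ variables, take $L=4q$ and $B=2^{\lceil\nu/(qL)\rceil}$, and apply Proposition 4. The instance has treewidth at most $k$. By (1), an algorithm with running time $O(n^{q-1})$ decides $\Phi$ in time
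$$|\Phi|^{O(1)}B^{(L+2)(q-1)}\le|\Phi|^{O(1)}B^{qL-L/2}=|\Phi|^{O(1)}2^{(1-1/(2q))\nu}.$$
This completes the proof of Theorem 4. ∎

## 5 Primal Graph: XP Algorithms

Sections 5.1–5.3 prove Theorem 2(a). By Lemma 1 it suffices to solve max-SMT, whose optimum we denote by $\mathrm{opt}$. In these sections, $\tilde O$ hides factors $k^{O(k)}\log^{O(1)}n$.

### 5.1 Terminology

Reverse the ranks, so that each agent $u$ gives each neighbor $w$ a *level* $h_u(w)\in\{1,\dots,\deg u\}$, with larger levels preferred. The level of $u$ in a matching is the level of its partner, or 0 if $u$ is single. An edge $uw$ is *covered* if $u$ has level at least $h_u(w)$ or $w$ has level at least $h_w(u)$. A matching is stable exactly when all edges are covered.

The following fact is proved by the usual alternating path argument (compare [9]).

**Lemma 7.** *Deleting one agent changes $\mathrm{opt}$ by at most one.*

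*Proof.* A matching is stable if and only if it is stable after some breaking of the ties. So it suffices to fix strict preferences and compare stable matchings $\mu$ of $G$ and $\mu'$ of $G-a$.

Suppose that a component $v_0v_1\dots$ of $\mu\triangle\mu'$ is a path avoiding $a$. Then $v_0$ is single in one of the two matchings. Since $v_0v_1$ does not block that matching, $v_1$ has a partner $v_2$ in it and prefers $v_2$ to $v_0$. Since $v_1v_2$ does not block the other matching, $v_2$ has a partner $v_3$ there and prefers $v_3$ to $v_1$. Continuing in this way, the path never ends, a contradiction. So at most one component is a path, and the sizes differ by at most one. ∎

We allow isolated dummy vertices. A *piece* is a set $F$ of edges with a *boundary* $S$ of exactly $k$ vertices. The boundary must contain every vertex that has edges both in $F$ and outside $F$. The other endpoints of edges in $F$ are *interior*. The *grid* of $u\in S$ is the set $\{0\}\cup\{h_u(w):uw\in F\}$.

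Let $O\subseteq S$ and $x\in\{0,\dots,n\}^S$. A matching $\mu\subseteq F$ *realizes* $(O,x)$ if the following hold.

- The boundary vertices matched by $\mu$ are exactly those of $O$.
- Every $u\in O$ has level at least $x_u$.
- All edges of $F$ are covered once every $u\in S\setminus O$ is assigned level $x_u$.

Given $O$, we say that $x$ *dominates* $y$ if $y_u\le x_u$ on $O$ and $y_u\ge x_u$ outside $O$. A matching that realizes $(O,x)$ then also realizes $(O,y)$. It also realizes the *rounding* of $x$, obtained by rounding up to the grids on $O$ and down to the grids outside $O$. The rounding dominates $x$.

Fix a maximum stable matching $\mu^*$ of $G$.

**Lemma 8.** *If $\mu\subseteq F$ realizes some pair $(O,x)$, then $|\mu^*\cap F|\ge|\mu|-5k$.*

*Proof.* Let $G_1$ be the graph induced by the interior, and let $G_2$ be the rest of $G-S$. No edge joins $G_1$ to $G_2$. Remove from $\mu$ its at most $k$ edges that meet $S$, and delete their endpoints from $G_1$. What remains is a stable matching. By Lemma 7, $|\mu|\le\mathrm{opt}(G_1)+2k$. The same argument gives $|\mu^*\setminus F|\le\mathrm{opt}(G_2)+2k$.

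Lemma 7 also gives $|\mu^*|\ge\mathrm{opt}(G_1)+\mathrm{opt}(G_2)-k$. Hence $|\mu^*\cap F|\ge\mathrm{opt}(G_1)-3k\ge|\mu|-5k$. ∎

### 5.2 The DP Table

A *table* for a piece stores a set $\mathcal T(O,t)\subseteq\{0,\dots,n\}^S$ for each $O\subseteq S$ and each of at most $5k+1$ sizes $t$. We require three properties.

1. $\mathcal T(O,t)$ consists of all vectors dominated by some member of a set of grid vectors.
2. For every $x\in\mathcal T(O,t)$, some matching of size $t$ realizes $(O,x)$.
3. The vector of levels in $\mu^*$ belongs to $\mathcal T(O,t)$, where $O$ is the set of boundary vertices matched by $\mu^*\cap F$ and $t=|\mu^*\cap F|$.

Suppose that some $a\in S$ has at most $s$ edges in $F$, where $s\ge1$. Pick $b\in S\setminus\{a\}$. We store $\mathcal T(O,t)$ as an array indexed by a grid value of $a$ and by the $k-2$ coordinates other than $a,b$. An entry holds the extreme admissible value of $x_b$. We build the array from a list of generating vectors by taking running maxima or minima along each axis. The time is $\tilde O(sn^{k-2})$ plus near-linear time in the list. A membership query then takes time $\tilde O(1)$.

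The empty piece has the single generator 0. A piece with one edge $uw$ has three generators, whose unspecified coordinates are zero. For $t=1$ and $O=\{u,w\}$, set $x_u=h_u(w)$ and $x_w=h_w(u)$. For $t=0$ and $O=\emptyset$, set just one of these two coordinates.

### 5.3 Computation

**Lemma 9.** *Let $X$ be a set of $k+1$ vertices, and let $v,a\in X$ be distinct. Let $Q_1,\dots,Q_r$ be edge-disjoint pieces with known tables, where $r\le k+1$. Assume the following.*

- *$Q_i$ has boundary $X\setminus\{j_i\}$ and no edge at $j_i$, and $j_1=a$.*
- *Every edge at $v$ belongs to some $Q_i$.*
- *The degree of $v$ and the total number of edges of $Q_2,\dots,Q_r$ are at most $s$, where $s\ge1$.*

*Then a table for the union $Q$, with boundary $X\setminus\{v\}$, can be computed in time $\tilde O(sn^{k-2})$.*

*Proof.* We merge the sorted grids in time $\tilde O(n)$, which is affordable because $k\ge3$. Note that $a$ has at most $s$ edges in $Q$.

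Enumerate the $k^{O(k)}$ choices of pairs $(O_i,t_i)$ from the tables in which the sets $O_i$ are disjoint. Call $Q_i$ the *owner* of the vertices in $O_i$. Say that $x\in\{0,\dots,n\}^X$ is *good* if its restriction belongs to $\mathcal T_i(O_i,t_i)$ for every $i$, and $x_v=0$ in case $v$ has no owner.

For a good $x$, the union of the realizing matchings is a matching of size $\sum_it_i$. It realizes the restriction of $x$ to $X\setminus\{v\}$, with $O=\bigcup_iO_i\setminus\{v\}$. Indeed, the true level of an owned vertex is at least the level assumed for it in the other pieces. Also, the levels of $\mu^*$ form a good vector for one of the choices.

It therefore suffices to list $\tilde O(sn^{k-2})$ good vectors whose restrictions dominate those of all good vectors. Raising an owned coordinate cannot cause a piece other than its owner to reject. So, if $v$ is owned, we may assume that $x_v$ is the largest value that its owner accepts given the other coordinates. This value lies in a grid of size at most $s+1$.

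*Case 1: $v$ has no owner, or its owner $Q_i$ has $j_i\ne a$.* Put $b=j_i$, or take any $b\in X\setminus\{v,a\}$ if there is no owner. We may assume that $x_a$ lies in the grid of $a$ in $Q$. To see this, round it up to the grid of its owner if it has one, and otherwise round it down to the grid in $Q$.

Enumerate $x_a$ and the $k-2$ coordinates outside $\{v,a,b\}$. The owner of $v$ does not see $x_b$, so $x_v$ is now determined and can be found by binary search. Each piece accepts an initial or a final segment of the values of $x_b$. Find the intersection of these segments by binary search. If it is nonempty, list its upper end when $b$ is owned, and its lower end otherwise.

*Case 2: the owner $Q_i$ of $v$ has $j_i=a$.* Take any $b\in X\setminus\{v,a\}$, and enumerate the $k-2$ coordinates outside $\{v,a,b\}$. Let $g(x_b)$ be the largest value of $x_v$ that $Q_i$ accepts, or $-1$ if there is none. The function $g$ is monotone and takes $O(s)$ values.

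Cut the range of $x_b$ at the jumps of $g$, found by binary search. Also cut it just before and just after every grid value of $b$ in $Q_2,\dots,Q_r$. This gives $O(s)$ intervals. On each interval with $g\ge0$, put $x_v=g$. There, $Q_2,\dots,Q_r$ do not depend on $x_b$, while $Q_1$ does not depend on $x_a$. So the good pairs $(x_a,x_b)$ form a product of two intervals. Find it by binary search and, if it is nonempty, list its dominating corner.

Finally, round the listed vectors and group them by $(O,t)$. Discard every size that is more than $5k$ below the largest listed size. Lemma 8 shows that this preserves Property 3. Store the sets using the grid of $a$. ∎

**Proof of Theorem 2(a).** Delete the isolated agents. From the tree decomposition, compute an elimination ordering in which every vertex $v$ has a set $N^+(v)$ of at most $k$ later neighbors in the filled graph. The *parent* $p$ of $v$ is the first vertex of $N^+(v)$, and $N^+(v)\subseteq\{p\}\cup N^+(p)$.

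Going down from the roots, extend $N^+(v)$ to a set $S_v\subseteq\{p\}\cup S_p$ of exactly $k$ vertices. For a root, let $S_v$ consist of dummies. Let $F_v$ be the piece with boundary $S_v$ that contains the edges with an endpoint in the subtree of $v$.

The *parts* of $F_v$ are the pieces of the children of $v$ and the single edges of $G$ from $v$ to later vertices. We give each of these edges a boundary within $X=\{v\}\cup S_v$. Then every part has boundary $X\setminus\{j\}$ for some $j\in S_v$, and has no edge at $j$. Let $Q_1$ be a part with the most edges, and let $e_v$ be the total number of edges in the other parts.

Group the other parts by their boundary, and merge each group along a balanced binary tree. A merge is an application of Lemma 9 in which the first piece is empty and the eliminated vertex is a new dummy. These merges take total time $\tilde O((e_v+1)n^{k-2})$. One more application, to $Q_1$ and the at most $k$ merged groups, computes the table of $F_v$ with $s=e_v+\deg v$.

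Whenever an edge is counted in $e_v$, the piece $F_v$ is at least twice as large as the part containing that edge. Hence $\sum_ve_v=O(|E(G)|\log n)$. As $|E(G)|\le kn$, the total time is $\tilde O(n^{k-1})$.

At a root, the realizing matchings are exactly the stable matchings of a connected component. By Properties 2 and 3, the optimum is the sum, over the roots, of the largest size with a nonempty set. ∎

### 5.4 Membership in XALP and Reduction to SAT

**End of the proof of Theorem 1.** To solve the decision version of max-SMT or min-SMT, traverse the tree decomposition depth first. When an agent first appears, guess its partner among its neighbors, or guess that it is single, and update a counter of matched men. For each edge inside the current bag, check that it does not block and that its endpoints agree on whether it is matched. Keep the guesses for ancestor bags on the stack. This takes polynomial time and $O(\mathrm{tw}\log n)$ work space, so both problems belong to XALP. ∎

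**End of the proof of Theorem 3.** Statement (iii) gives (ii) for large $k$. It remains to derive (iii) from (i), which we do for all four problems.

Take a nice tree decomposition of width $k$. Encode the partner of each agent by $\lceil\log_2(n+1)\rceil$ Boolean variables. At each node, add $O(1)$ counters of $O(\log n)$ bits. They hold the contribution of the agents forgotten in its subtree to the size, or to $\mathrm{sat}_M$ and $\mathrm{sat}_W$.

Each edge condition, each counter update and the final comparison with a threshold involves $O(\log n)$ variables. It is thus a conjunction of $n^{O(1)}$ clauses. Splitting long clauses into clauses of length three increases the width by a constant. We obtain a 3-CNF of size $n^{O(1)}$ and treewidth $(k+O(1))\lceil\log_2(n+1)\rceil$, where the constants are absolute. Applying (i) to every threshold takes time $2^{O(k)}n^{(1-\epsilon')k+O(1)}$ for some $\epsilon'>0$. ∎

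## 6 Rotation Digraph: Lower Bounds

**Proof of Theorem 5.** We modify the reduction of Section 4.2. Let every variable be its own block, so that $q=\nu$ and $N=2$, and put $\phi(y)=2y$. Remove the prefixes. Give each hub weight $ZR^3+2$, and add $\nu$ *free* items of weight $ZR^3+2d$ that occur in no implication. In the target, replace $\sum_\ell\tau_\ell$ by $\nu ZR^3+2d\nu$. Choose $Z$ by the same rule as before. The resulting instance has polynomial size.

Consider an assignment of weight $\tau$ that satisfies the implications. As before, it chooses $T$ switches, $T$ arcs and $T+1$ states. The coefficient of $ZR^3$ shows that it chooses $\nu-\sum_ix_i$ free items. Equation (2) becomes
$$E+2\sum_i\sum_{y\in Y_i}y+2d\Bigl(\nu-\sum_ix_i\Bigr)=2d\nu .$$
Each $Y_i$ has $d$ members, all at least $x_i$. So the equation holds exactly when $E=0$ and all members of $Y_i$ equal $x_i$. The rest of the reverse direction is unchanged. In the forward direction we additionally choose $\nu-\sum_ix_i$ free items.

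All chains are now items. A finite poset is determined by its lattice of closed sets. So, by Lemma 4 and Proposition 2, the rotation poset is the order generated by the implications. Up to the direction of its arcs, the rotation digraph is therefore a subgraph of the implication digraph. After deletion of the $\nu$ hubs, the latter has bounded treewidth. Hence the rotation digraph has treewidth $\nu+O(1)$, and the assumed algorithm decides the formula in time $(2-\epsilon)^\nu|\Phi|^{O(1)}$. ∎

## 7 Conclusion

For max-SMT and min-SMT we identified the complexity class, XALP. We also showed that the exponent on treewidth $k\ge4$ is exactly $k-1$, unless the Orthogonal Vectors conjecture for $k-1$ lists fails in moderate dimension. For SESM and BSM we raised the hardness from W[1] to W[SAT]. We also fixed their exponent up to an additive constant, unless Formula-SAT has a fast algorithm.

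Three questions remain open. Are SESM and BSM XALP-hard? Our reduction simulates a deterministic computation on a guessed input, and we do not know how one linear equation could control polynomially many nondeterministic steps. What is the exact additive constant for these two problems? Finally, can max-SMT be solved in truly subquadratic time on treewidth three?
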